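\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}

\calclayout

\newcommand{\+}{\nobreakdash-}
\renewcommand{\:}{\colon}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\newcommand{\imp}{\,$\Longrightarrow$\,\allowbreak}

\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathfrak F}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\R}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\T}{\mathfrak T}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\boZ}{\mathbb Z}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
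\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Bass' theorem for contramodules]
{A short proof of Bass' theorem \\ for contramodules over \\
pro-perfect topological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Positselski extended Bass' characterization of left perfect rings to
contramodules over four classes of topological rings.
 We give a short proof of his theorem which treats the four classes at
once.
 It also shows that the assumptions of commutativity, countability, or
finiteness defining these classes can be dropped.
 In particular, over any complete, separated topological ring with
a base of open two-sided ideals and left perfect discrete quotient
rings, every left contramodule has a projective cover and every flat
left contramodule is projective.
 The proof has two main ingredients: a test for invertibility of
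a morphism of projective contramodules in terms of simple discrete
modules, and a construction of idempotents by means of Fitting's and
Zorn's lemmas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\medskip

\subsection{{}} \label{introd-classes}
 Bass' Theorem~P \cite{Bas} describes the rings over which every left
module has a projective cover.
 They are the rings whose flat left modules are projective, the rings
with the descending chain condition on principal right ideals, and
the rings that are semisimple Artinian modulo a left T\+nilpotent
ideal.

 Positselski~\cite{Ppro} carried this theorem over to complete,
separated, right linear topological rings~$\R$.
 Left contramodules take the place of left modules, and discrete right
modules take the place of right modules.
 His main result~\cite[Theorem~11.1]{Ppro} applies when the topology
is two-sided linear and, in addition,
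\begin{itemize}
\item[(a)] $\R$ is commutative, or
\item[(b)] $\R$ is first countable, or
\item[(c)] only finitely many discrete quotient rings of $\R$ are
semisimple Artinian.
\end{itemize}
 It is extended in~\cite[Theorem~13.4]{Ppro} to the right linear rings
such that
\begin{itemize}
\item[(d)] for some strongly closed, topologically left T\+nilpotent
ideal $\fK\subset\R$, the ring $\R/\fK$ is a topological product of
two-sided linear rings of types (a), (b), or~(c).
\end{itemize}
 For these rings, the topological versions of Bass' four properties are
equivalent to each other, and they hold exactly when the discrete
quotient rings of $\R$ are left perfect.

\subsection{{}}
 In this paper we prove both theorems, with all of their equivalent
conditions, under the single weaker hypothesis that
\begin{itemize}
\item[(e)] for some strongly closed, topologically left T\+nilpotent
ideal $\fK\subset\R$, the ring $\R/\fK$ is two-sided linear.
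\end{itemize}
 The full statement is Theorem~\ref{main-theorem}.
 Taking $\fK=0$, one sees that it covers every two-sided linear ring.
 This case was left open in~\cite[Section~1.2]{Ppro} because of
difficulties with uncountable projective limits, and as far as we know
it is new.

 We use only the basic properties of contramodules and classical facts
about perfect rings, all of which are stated in
Section~\ref{prelim-secn}.

\subsection{{}}
 The proof is shorter than the original one for two main reasons.

 The first concerns the passage from the structure of $\R$ to its
contramodules.
 In~\cite{Ppro}, this rests on a contramodule Nakayama lemma, proved by
applying K\H onig's lemma to a tree of iterated infinite sums.
 We observe instead that, over the rings in question, a morphism of
projective contramodules is invertible as soon as its contratensor
products with the simple discrete modules are
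(Lemma~\ref{comparison-lemma}).
 This test yields, in a few lines each, the Nakayama lemma that we
need, the covering property, and the projectivity of flat contramodules.
 We never have to consider contramodules over a quotient ring or over
a product of rings, superfluous subobjects, or derived functors.

 The second concerns the structure of $\R$ itself, which is determined
in~\cite{Ppro} separately in the cases (a), (b), and~(c).
 All that is required is to lift the central idempotents of
the semisimple quotient to a family converging to zero.
 We obtain the lifts as minimal elements in certain sets of idempotents
(Proposition~\ref{idempotents-prop}).
 The tool for decreasing an idempotent is Fitting's lemma.
 Since the Fitting decomposition is unique, it passes to projective
limits of any size.

\subsection{{}}
 The closest work after~\cite{Ppro} is that of Bazzoni, Positselski,
and \v S\v tov\'\i\v cek.
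 For an arbitrary right linear ring, it is proved in~\cite{BPS} that
a direct limit of projective contramodules having a projective cover is
projective; our Proposition~\ref{bass-cover-prop} is a special case,
and its proof is a specialization of their local splitting argument.
 The theory of direct sum decompositions of modules is used
in~\cite[Theorem~14.1]{PS3} to characterize the right linear rings over
which all flat contramodules are projective.
 That proof refers back to~\cite{Ppro} for the passage from
the structure of the ring to contramodules.
 The descending chain condition is shown in~\cite{PS3} to be sufficient
for first countable rings and for topologically right coherent ones.

 Several of our steps are adapted from~\cite{Bas} and~\cite{Ppro}, as
indicated where they occur.
 In particular, the induction in Lemma~\ref{comparison-lemma} already
appears in the proof of~\cite[Lemma~9.2]{Ppro}, where it is used
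alongside the Nakayama lemma rather than to prove it.
 Fitting idempotents of ring elements go back to Azumaya~\cite{Az} and
Drazin~\cite{Dr}.
 They were used in projective limits of rings by First~\cite{Fi}, in
his study of subrings of semiperfect topological rings.

\Section{Preliminaries} \label{prelim-secn}

\subsection{Topological rings}
 Rings are associative and unital, and an ``ideal'' is two-sided unless
a side is specified.
 A topological ring is \emph{right linear} (resp., \emph{two-sided
linear}) if the open right ideals (resp., the open ideals) form a base
at zero.
 Throughout the paper, $\R$ is a complete, separated, right linear
topological ring.
 Its \emph{discrete quotient rings} are the quotients by open ideals.
 A right $\R$\+module is \emph{discrete} if each of its elements has
an open annihilator.

 A family $(r_x)_{x\in X}$ in $\R$ \emph{converges to zero} if each open
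right ideal contains all but finitely many~$r_x$.
 In this case the sum $\sum_x r_xs_x$ converges for arbitrary
$s_x\in\R$.
 A closed ideal $\fH\subset\R$ is \emph{strongly closed} if $\R/\fH$ is
complete and every family converging to zero in $\R/\fH$ lifts to
a family converging to zero in~$\R$.
 It is \emph{topologically left T\+nilpotent} if $a_1\dotsm a_n\to0$ as
$n\to\infty$ for all $a_1,a_2,\dotsc\in\fH$.

\subsection{Contramodules}
 The facts in this subsection and the next one can be found
in~\cite[Sections~1 and~5]{PR} and~\cite[Sections~6\+-7]{PS}.

 For an abelian group $A$ and a set $X$, let $A[X]$ be the direct sum of
$X$ copies of~$A$.
 Put $\R[[X]]=\varprojlim_\I(\R/\I)[X]$, where $\I$ runs over the open
right ideals.
 This is the group of formal sums $\sum_xr_xx$ whose coefficients
converge to zero.
 The functor $X\mapsto\R[[X]]$ is a monad on the category of sets, and
its modules are the \emph{left\/ $\R$\+contramodules}.
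 Thus a contramodule $\C$ is a left $\R$\+module in which
a sum $\sum_xr_xc_x$ is defined whenever $c_x\in\C$ and $(r_x)$
converges to zero; morphisms preserve these sums.
 Below, all contramodules are left ones and all discrete modules are
right ones.

 Contramodules form a cocomplete abelian category, with kernels and
cokernels computed in abelian groups.
 The contramodule $\R[[X]]$ is \emph{free}: morphisms $\R[[X]]\rarrow\C$
correspond to maps $X\rarrow\C$.
 The projective contramodules are the direct summands of the free ones.
 A \emph{projective cover} is a surjective morphism $f\:\fP\rarrow\C$
with $\fP$ projective such that every endomorphism~$g$ of $\fP$ with
$fg=f$ is invertible.

\subsection{Contratensor product}
 For a discrete module $\N$ and a contramodule $\C$, the group
$\N\ocn\C$ is the quotient of $\N\ot_\boZ\C$ by the relations
$$
 b\ocn\sum\nolimits_xr_xc_x=\sum\nolimits_xbr_x\ocn c_x,
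$$
where $b\ocn c$ denotes the class of $b\ot c$.
 The right-hand sum is finite, as $br_x=0$ for almost all~$x$.
 The functor~$\ocn$ preserves colimits in each argument, and
$\N\ocn\R[[X]]=\N[X]$.
 A contramodule $\F$ is \emph{flat} if ${-}\ocn\F$ is exact on discrete
modules.
 Projective contramodules and their direct limits are therefore flat.

 For a projective contramodule $\fP$, the map
$p\mapsto((1+\I)\ocn p)_\I$ is an isomorphism
\begin{equation} \label{limit-formula}
 \fP\cong\varprojlim\nolimits_\I\,(\R/\I)\ocn\fP.
\end{equation}
 Indeed, this is the definition when $\fP$ is free, and it passes to
direct summands.

\subsection{Perfect rings} \label{prelim-perfect}
 A ring $A$ is \emph{left perfect} if its Jacobson radical $H$ is left
T\+nilpotent and $A/H$ is semisimple Artinian.
 This is equivalent to the descending chain condition on principal right
ideals.
 It implies that every nonzero right $A$\+module has a simple submodule,
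and that $HM\ne M$ for every nonzero left $A$\+module~$M$
(see~\cite[Theorem~P]{Bas} or~\cite[Lemma~28.3 and Theorem~28.4]{AF}).
 As $A/H$ is semisimple Artinian, $A$ has finitely many maximal ideals,
their intersection is $H$, the quotients by them are simple Artinian,
and each simple $A$\+module is annihilated by one of them.

\Section{Bass Flat Contramodules} \label{bass-secn}

 Fix $a_1,a_2,\dotsc\in\R$.
 For $i\le m$, put $a_{i,m}=a_i\dotsm a_{m-1}$, so that $a_{m,m}=1$.
 The associated \emph{Bass flat contramodule} is the direct limit
$$
 \B=\varinjlim\,(\R\xrightarrow{\ *a_1\ }\R\xrightarrow{\ *a_2\ }\dotsb),
$$
where $*a$ is the right multiplication by~$a$.
 Let $z_i\in\B$ be the image of the unit of the $i$\+th copy of~$\R$;
then $z_i=a_{i,m}z_m$.
 Put $\F=\R[[x_1,x_2,\dotsc]]$, and let $\rho\:\F\rarrow\B$ be
the surjective morphism with $\rho(x_i)=z_i$.

 For a discrete module $\N$, the group $\N\ocn\B$ is the direct limit
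of copies of $\N$ along the maps~$*a_i$.
 Hence, for $b_1,\dotsc,b_k\in\N$,
\begin{equation} \label{bass-relation}
 \sum\nolimits_{i\le k}b_i\ocn z_i=0
 \quad\Longleftrightarrow\quad
 \sum\nolimits_{i\le k}b_ia_{i,m}=0 \ \text{ for all large~$m$}.
\end{equation}

 The next two propositions are known; see~\cite[Corollary~3.10]{BPS} and
\cite[Proposition~5.3]{Ppro}.
 The argument for the second one is that of~\cite[Lemma~1.3]{Bas}.

\begin{prop} \label{bass-cover-prop}
 If\/ $\B$ has a projective cover, then\/ $\B$ is projective.
\end{prop}

\begin{proof}
 Let $q\:\Q\rarrow\B$ be a projective cover.
 Choose $\sigma\:\Q\rarrow\F$ with $\rho\sigma=q$, and $w_i\in\Q$ with
$q(w_i)=z_i$.
 Define $\theta_m\:\F\rarrow\Q$ by $\theta_m(x_i)=a_{i,m}w_m$ for
$i\le m$ and $\theta_m(x_i)=w_i$ for $i>m$.
 Then $q\theta_m=\rho$, so $q\theta_m\sigma=q$ and $\theta_m\sigma$ is
invertible.

 Let $w\in\ker q$, and write $\sigma(w)=\sum_ir_ix_i$.
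 Given an element $b$ of a discrete module, choose $k$ with $br_i=0$ for
$i>k$.
 Then $\sum_{i\le k}br_i\ocn z_i=b\ocn q(w)=0$.
 By~\eqref{bass-relation}, for large~$m$ we have
$$
 b\ocn\theta_m\sigma(w)=
 \Bigl(\sum\nolimits_{i\le k}br_ia_{i,m}\Bigr)\ocn w_m=0.
$$
 Thus $b\ocn w=0$ for every~$b$, and $w=0$ by~\eqref{limit-formula}.
 So $q$~is an isomorphism.
\end{proof}

\begin{prop} \label{bass-chain-prop}
 If\/ $\B$ is projective and $b$~is an element of a discrete module,
then the chain $b\R\supset ba_1\R\supset ba_1a_2\R\supset\dotsb$
terminates.
\end{prop}

\begin{proof}
 Let $\sigma\:\B\rarrow\F$ be a section of~$\rho$, and write
$\sigma(z_1)=\sum_ir_ix_i$.
 Since $\sigma(z_1)=a_{1,n}\sigma(z_n)$, we have $r_i\in a_{1,n}\R$ for
all $i$ and~$n$.
 Choose $k\ge1$ with $br_i=0$ for $i>k$.
 Then $b\ocn z_1=b\ocn\rho\sigma(z_1)=\sum_{i\le k}br_i\ocn z_i$.
 By~\eqref{bass-relation}, there is $m\ge k$ such that
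$ba_{1,m}=\sum_{i\le k}br_ia_{i,m}$.
 The right-hand side lies in $ba_{1,n}\R$ for every~$n$.
\end{proof}

\Section{Reduction to Simple Modules} \label{simple-secn}

 Let us call $\R$ \emph{semi-Artinian} if every nonzero discrete module
has a simple submodule.

\begin{lem} \label{comparison-lemma}
 Let\/ $\R$ be semi-Artinian, and let $f\:\fP\rarrow\F$ be a morphism
of flat contramodules such that\/ $\V\ocn f$ is bijective for every
simple discrete module\/~$\V$.
 Then \par
\textup{(a)} $\N\ocn f$ is bijective for every discrete module\/~$\N$;
\par
\textup{(b)} if\/ $\fP$ is projective, then $f$~is injective; \par
\textup{(c)} if\/ $\fP$ and\/ $\F$ are projective, then $f$~is
an isomorphism.
\end{lem}

\begin{proof}
 Since $\ocn$ preserves direct limits, Zorn's lemma provides a submodule
$\N'\subset\N$ which is maximal among those with $\N'\ocn f$ bijective.
 If $\N'\ne\N$, there is $\N'\subset\N''\subset\N$ with $\N''/\N'$
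simple.
 By flatness and the five lemma, $\N''\ocn f$ is bijective, contrary to
maximality.
 This proves~(a).
 Parts~(b) and~(c) follow from~(a) for $\N=\R/\I$
and~\eqref{limit-formula}.
\end{proof}

 The following standard link with T\+nilpotence goes back
to~\cite{Bas}; cf.~\cite[Lemma~6.1]{Ppro}.

\begin{lem} \label{T-nilpotent-lemma}
 Let\/ $\fH\subset\R$ be a closed ideal. \par
\textup{(a)} If\/ $\fH$ is topologically left T\+nilpotent, then every
nonzero discrete module contains an element $b\ne0$ with $b\fH=0$. \par
\textup{(b)} If\/ $\R$ is semi-Artinian and\/ $\fH$ annihilates all
simple discrete modules, then\/ $\fH$ is topologically left
T\+nilpotent.
\end{lem}

\begin{proof}
 (a) Otherwise, starting from any $b\ne0$, we could choose
$a_1,a_2,\dotsc\in\fH$ successively so that $ba_1\dotsm a_n\ne0$ for
all~$n$.
 This is impossible, as $a_1\dotsm a_n\to0$ and the annihilator of~$b$
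is open.

 (b) Let $\B$ be the Bass flat contramodule of a sequence
$a_1,a_2,\dotsc\in\fH$.
 Then $\V\ocn\B=0$ for all simple discrete~$\V$.
 Lemma~\ref{comparison-lemma}(a), applied to $0\rarrow\B$, gives
$(\R/\I)\ocn\B=0$ for every open right ideal~$\I$.
 By~\eqref{bass-relation}, $a_1\dotsm a_n\in\I$ for large~$n$.
\end{proof}

\Section{Projective Covers and Flat Contramodules} \label{covers-secn}

 In this section we assume that $\fH\subset\R$ is a strongly closed,
topologically left T\+nilpotent ideal and that
$\R/\fH=\prod_{\gamma\in\Gamma}S_\gamma$ is a topological product of
discrete simple Artinian rings.
 Choose a primitive idempotent $\varepsilon_\gamma\in S_\gamma$ for
each~$\gamma$.
 Then $\V_\gamma=\varepsilon_\gamma S_\gamma$ is a simple discrete
$\R$\+module, whose endomorphism ring is the division ring
$D_\gamma=\varepsilon_\gamma S_\gamma\varepsilon_\gamma$.

 By Lemma~\ref{T-nilpotent-lemma}(a), any nonzero discrete module
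contains an element $b\ne0$ with $b\fH=0$.
 The annihilator of~$b$ being open, $b\R$ is a module over a finite
product of the rings~$S_\gamma$, so it contains some~$\V_\gamma$.
 Thus $\R$ is semi-Artinian, and every simple discrete module is
isomorphic to one of the~$\V_\gamma$.

 Here is the version of the contramodule Nakayama lemma that we need.

\begin{lem} \label{nakayama-lemma}
 If\/ $\C$ is a contramodule with\/ $\V_\gamma\ocn\C=0$ for
all\/~$\gamma$, then\/ $\C=0$.
\end{lem}

\begin{proof}
 Write $\C=\F/\fL$ with $\F=\R[[X]]$.
 As $S_\gamma$ is a direct sum of copies of $\V_\gamma$, the map
$S_\gamma\ocn\fL\rarrow S_\gamma\ocn\F$ is surjective.
 Every element of $S_\gamma\ocn\fL$ has the form $1\ocn l$.
 So for each $x\in X$ there is $l_{\gamma,x}\in\fL$ with
$1\ocn l_{\gamma,x}=1\ocn x$ in $S_\gamma\ocn\F$.
 Consequently, $v\ocn l_{\gamma,x}=v\ocn x$ in $\V_\gamma\ocn\F$ for all
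$v\in\V_\gamma$.

 Since $\fH$ is strongly closed, the units of the factors $S_\gamma$ lift
to a family $u_\gamma\in\R$ converging to zero.
 Define a morphism $g\:\F\rarrow\fL\subset\F$ by
$g(x)=\sum_\gamma u_\gamma l_{\gamma,x}$.
 For $v\in\V_\gamma$ we have $vu_\gamma=v$ and $vu_\delta=0$ for
$\delta\ne\gamma$, whence $v\ocn g(x)=v\ocn x$.
 So $g$~induces the identity on $\V_\gamma\ocn\F=\V_\gamma[X]$ for
every~$\gamma$.
 By Lemma~\ref{comparison-lemma}(c), $g$~is an automorphism of~$\F$, and
therefore $\fL=\F$.
\end{proof}

 The projective contramodule in the next proof is built as in the second
proof of~\cite[Theorem~10.4]{Ppro}.

\begin{thm} \label{covers-thm}
 Under the assumptions of this section, every contramodule has
a projective cover, and every flat contramodule is projective.
\end{thm}

\begin{proof}
 First we lift $\varepsilon_\gamma\in\R/\fH$ to an idempotent
$e_\gamma\in\R$ in the usual way.
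 Let $a\in\R$ be any preimage.
 Then $h=a-a^2\in\fH$, so $h^n\to0$.
 The homomorphism $\boZ[t]\rarrow\R$, \,$t\mapsto a$, takes the ideal
$(t-t^2)^n$ into $h^n\R$.
 Hence it extends to the $(t-t^2)$\+adic completion of $\boZ[t]$, which
is $\boZ[[t]]\times\boZ[[1-t]]$.
 There the idempotent $(0,1)$ is congruent to~$t$ modulo $t-t^2$, and we
let $e_\gamma$ be its image.

 The contramodule $\R e_\gamma$ is a direct summand of~$\R$, so it is
projective.
 The group $\V_\delta\ocn\R e_\gamma=\V_\delta e_\gamma$ equals
$D_\gamma$ for $\delta=\gamma$, and vanishes otherwise.

 Now let $\C$ be a contramodule.
 Every element of the left $D_\gamma$\+vector space $\V_\gamma\ocn\C$
has the form $\varepsilon_\gamma\ocn c$.
 Choose $X_\gamma\subset\C$ such that $(\varepsilon_\gamma\ocn
c)_{c\in X_\gamma}$ is a basis, and consider the morphism
$$
 f\:\fP=\coprod\nolimits_{\gamma\in\Gamma}
 \coprod\nolimits_{c\in X_\gamma}\R e_\gamma\rarrow\C
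$$
given by $r\mapsto rc$ on the summand indexed by $(\gamma,c)$.
 The induced map $\V_\gamma\ocn f\:D_\gamma[X_\gamma]\rarrow
\V_\gamma\ocn\C$ takes $\sum_cd_cc$ to
$\sum_cd_c(\varepsilon_\gamma\ocn c)$, so it is bijective for
every~$\gamma$.

 By Lemma~\ref{nakayama-lemma} applied to its cokernel, $f$~is
surjective.
 If $g\:\fP\rarrow\fP$ satisfies $fg=f$, then $\V_\gamma\ocn g$ is
the identity for every~$\gamma$, and $g$~is invertible by
Lemma~\ref{comparison-lemma}(c).
 Thus $f$~is a projective cover.
 If $\C$ is flat, then $f$~is also injective by
Lemma~\ref{comparison-lemma}(b), so $\C\cong\fP$.
\end{proof}

\Section{Idempotents in Pro-Perfect Rings} \label{idempotents-secn}

 The following form of Fitting's lemma is classical~\cite{Az,Dr,Di}.
 We include a proof.

\begin{lem} \label{fitting-lemma}
 For every element $a$ of a left perfect ring $A$, there is a unique
idempotent $f\in A$ such that $fA=a^nA$ and $Af=Aa^n$ for all large~$n$.
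\end{lem}

\begin{proof}
 The chain $a^nA$ terminates, since $A$ is left perfect.
 To see that the chain $Aa^n$ terminates, consider the left $A$\+module
$$
 M=\varinjlim\,(A/Aa\xrightarrow{\ *a\ }A/Aa^2\xrightarrow{\ *a\ }\dotsb).
$$
 Let $H$ be the Jacobson radical of~$A$.
 As $A/H$ is Artinian, there is~$k$ such that $a^k\in Aa^m+H$ for
all~$m$.
 So any $k$~consecutive maps in this system have zero composition
modulo~$H$, and $M=HM$.
 Hence $M=0$.
 The vanishing in $M$ of the coset $1+Aa$ means that $a^n\in Aa^{n+1}$
for some~$n$.

 Choose $n$ so large that both chains have stabilized, and write
$a^n=xa^{2n}=a^{2n}y$.
 Put $f=xa^n=xa^{2n}y=a^ny$.
 Then $fa^n=a^n=a^nf$ and $f^2=xa^nf=f$, so $f$~is as required.
 If $f'$~is another such idempotent, then $f'\in Af$ and $f\in f'A$,
whence $f'=f'f=f$.
\end{proof}

 A complete, separated, two-sided linear topological ring is \emph{left
pro-perfect} if its discrete quotient rings are left perfect.

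\begin{prop} \label{idempotents-prop}
 Let\/ $\T$ be a left pro-perfect ring, and let\/ $\J_\gamma$,
\,$\gamma\in\Gamma$, be its distinct open maximal ideals.
 Then there is a family of idempotents $u_\gamma\in\T$, converging to
zero, such that $u_\gamma\equiv1\bmod\J_\gamma$ and
$u_\gamma\in\J_\delta$ for all\/ $\delta\ne\gamma$.
\end{prop}

\begin{proof}
 We have $\T=\varprojlim\T/\I$, where $\I$ runs over the open ideals.
 Order the idempotents of any ring by putting $e\le e'$ when
$ee'=e=e'e$.

 Given $a\in\T$, apply Lemma~\ref{fitting-lemma} to its image in each
ring $\T/\I$.
 By uniqueness, the resulting idempotents are compatible, so they define
an idempotent $f(a)\in\T$.
 If $a$~is congruent to $0$ or~$1$ modulo an open ideal, then so
is~$f(a)$, respectively.
 If $e$~is an idempotent and $a\in e\T e$, then $f(a)\le e$, since this
holds modulo every~$\I$.

 Fix~$\gamma$, and let $E\ni1$ be the set of idempotents of $\T$
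congruent to~$1$ modulo~$\J_\gamma$.
 Consider a nonempty chain in~$E$.
 Its image in $\T/\I$ has a least element, because comparable
idempotents generating the same right ideal are equal, and $\T/\I$
satisfies the descending chain condition on principal right ideals.
 These least elements are compatible as $\I$ varies, and they define
a lower bound of the chain in~$E$.
 By Zorn's lemma, $E$ has a minimal element~$u_\gamma$.

 For $\delta\ne\gamma$, we have $\J_\gamma+\J_\delta=\T$, so there is
$a\in\J_\delta$ with $a\equiv1\bmod\J_\gamma$.
 The idempotent $f(u_\gamma au_\gamma)\le u_\gamma$ belongs to
$E\cap\J_\delta$.
 By minimality it equals~$u_\gamma$, and thus $u_\gamma\in\J_\delta$.

 Finally, an open ideal $\I$ is contained in only finitely many of
the~$\J_\gamma$.
 For any other~$\gamma$, the image of $u_\gamma$ lies in all maximal
ideals of $\T/\I$.
 It is then an idempotent in the Jacobson radical, so $u_\gamma\in\I$.
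\end{proof}

\begin{prop} \label{structure-prop}
 Let\/ $\fK\subset\R$ be a strongly closed, topologically left
T\+nilpotent ideal such that\/ $\T=\R/\fK$ is left pro-perfect.
 Then\/ $\R$ has an ideal\/ $\fH$ satisfying the assumptions of
Section~\textup{\ref{covers-secn}}.
\end{prop}

\begin{proof}
 In the notation of Proposition~\ref{idempotents-prop}, the rings
$S_\gamma=\T/\J_\gamma$ are simple Artinian.
 Let $\fH$ be the kernel of the continuous homomorphism
$p\:\R\rarrow\fS=\prod_\gamma S_\gamma$.
 Lift $(u_\gamma)$ to a family $(\tilde u_\gamma)$ converging to zero
in~$\R$.
 For each $\gamma$ and $s\in S_\gamma$, choose a preimage
$\tilde s\in\R$, taking $\tilde 0=0$.
 The formula
$$
 \lambda\bigl((s_\gamma)_{\gamma\in\Gamma}\bigr)=
 \sum\nolimits_\gamma\tilde u_\gamma\tilde s_\gamma
$$
defines a set-theoretic section $\lambda\:\fS\rarrow\R$ of~$p$.
 It is continuous at zero: given an open right ideal $\I\subset\R$,
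the sum lies in $\I$ as soon as $s_\gamma=0$ for the finitely
many~$\gamma$ with $\tilde u_\gamma\notin\I$.
 Hence $p$~is surjective and open, and $\lambda$ preserves convergence of
families to zero.
 So $\R/\fH\cong\fS$ as topological rings, and $\fH$ is strongly closed.

 By Lemma~\ref{T-nilpotent-lemma}(a), a nonzero discrete $\R$\+module
contains an element $b\ne0$ with $b\fK=0$.
 As $\T$ is two-sided linear, $b\R$ is a module over a discrete quotient
ring of~$\T$.
 That ring is left perfect, so $b\R$ has a simple submodule, which is
a module over some~$S_\gamma$.
 Thus $\R$ is semi-Artinian and $\fH$ annihilates all simple discrete
modules.
 By Lemma~\ref{T-nilpotent-lemma}(b), $\fH$ is topologically left
T\+nilpotent.
\end{proof}

\Section{Proof of Main Theorem} \label{main-secn}

 Each of the conditions (a)--(d) of Section~\ref{introd-classes}
implies~(e): one takes $\fK=0$ in the first three cases, and in
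the fourth one notes that a product of two-sided linear rings is
two-sided linear.
 So the following theorem contains both Theorem~11.1 and Theorem~13.4
of~\cite{Ppro}.

\begin{thm} \label{main-theorem}
 Let\/ $\R$ be a complete, separated, right linear topological ring, and
let\/ $\fK\subset\R$ be a strongly closed, topologically left
T\+nilpotent ideal such that\/ $\R/\fK$ is two-sided linear.
 The following are equivalent:
\begin{itemize}
\item[(i)] every flat left\/ $\R$\+contramodule has a projective cover;
\item[(i$^\flat$)] every Bass flat left\/ $\R$\+contramodule has
a projective cover;
\item[(ii)] every left\/ $\R$\+contramodule has a projective cover;
\item[(iii)] every flat left\/ $\R$\+contramodule is projective;
\item[(iii$^\flat$)] every Bass flat left\/ $\R$\+contramodule is
projective;
\item[(iv)] for some strongly closed, topologically left T\+nilpotent
ideal\/ $\fH\subset\R$, the ring\/ $\R/\fH$ is a topological product of
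discrete simple Artinian rings;
\item[(v)] cyclic discrete right\/ $\R$\+modules satisfy the descending
chain condition;
\item[(vi)] every discrete quotient ring of\/ $\R$ is left perfect;
\item[(vi$'$)] every discrete quotient ring of\/ $\R/\fK$ is left
perfect.
\end{itemize}
 Moreover, any complete, separated, right linear ring
satisfying~\textup{(iv)} satisfies~\textup{(d)}.
\end{thm}

\begin{proof}
 Theorem~\ref{covers-thm} gives (iv)\imp(ii) and (iv)\imp(iii).
 The implications (ii)\imp(i)\imp(i$^\flat$) and (iii)\imp(iii$^\flat$)
are trivial, and (i$^\flat$)\imp(iii$^\flat$) is
Proposition~\ref{bass-cover-prop}.

 Every descending chain of cyclic discrete modules has the form
$b\R\supset ba_1\R\supset ba_1a_2\R\supset\dotsb$, so
Proposition~\ref{bass-chain-prop} gives (iii$^\flat$)\imp(v).
 The principal right ideals of a discrete quotient ring are cyclic
discrete modules, whence (v)\imp(vi).
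 The implication (vi)\imp(vi$'$) is trivial, and (vi$'$)\imp(iv) is
Proposition~\ref{structure-prop}.

 For the last assertion, take $\fK=\fH$ and note that a discrete ring
satisfies~(b).
\end{proof}

\begin{rem}
 The hypothesis on $\fK$ is used only in the implication
(vi$'$)\imp(iv).
 It is conjectured in~\cite[Conjecture~14.3]{PS3} that (v) implies~(iii)
for every complete, separated, right linear topological ring.
 Theorem~\ref{main-theorem} confirms this for the rings satisfying~(e),
and in particular for all two-sided linear rings.
 We make no claim about the general case.
\end{rem}

\bigskip

\begin{thebibliography}{99}
\smallskip

\bibitem{AF}
 F.~W.~Anderson, K.~R.~Fuller.
   Rings and categories of modules.  Second edition.
Graduate Texts in Math.~13, Springer, 1992.

\bibitem{Az}
 G.~Azumaya.
   Strongly $\pi$\+regular rings.
\textit{J.~Fac.\ Sci.\ Hokkaido Univ.\ Ser.~I} \textbf{13},
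p.~34--39, 1954.

\bibitem{Bas}
 H.~Bass.
   Finitistic dimension and a homological generalization of
semi-primary rings.
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{95}, p.~466--488, 1960.

\bibitem{BPS}
 S.~Bazzoni, L.~Positselski, J.~\v S\v tov\'\i\v cek.
   Projective covers of flat contramodules.
\textit{Internat.\ Math.\ Res.\ Notices} \textbf{2022}, \#24,
p.~19527--19564.  \texttt{arXiv:1911.11720}

\bibitem{Di}
 F.~Dischinger.
   Sur les anneaux fortement $\pi$\+r\'eguliers.
\textit{C.~R.~Acad.\ Sci.\ Paris S\'er.~A} \textbf{283},
p.~571--573, 1976.

\bibitem{Dr}
 M.~P.~Drazin.
   Pseudo-inverses in associative rings and semigroups.
\textit{Amer.\ Math.\ Monthly} \textbf{65}, p.~506--514, 1958.

\bibitem{Fi}
 U.~A.~First.
   Semi-invariant subrings.
\textit{J.~Algebra} \textbf{378}, p.~103--132, 2013.
\texttt{arXiv:1212.2124}

\bibitem{Ppro}
 L.~Positselski.
   Contramodules over pro-perfect topological rings.
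\textit{Forum Math.} \textbf{34}, \#1, p.~1--39, 2022.
\texttt{arXiv:1807.10671}

\bibitem{PR}
 L.~Positselski, J.~Rosick\'y.
   Covers, envelopes, and cotorsion theories in locally presentable
abelian categories and contramodule categories.
\textit{J.~Algebra} \textbf{483}, p.~83--128, 2017.
\texttt{arXiv:1512.08119}

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
   The tilting-cotilting correspondence.
\textit{Internat.\ Math.\ Res.\ Notices} \textbf{2021}, \#1,
p.~189--274.

\bibitem{PS3}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
   Topologically semisimple and topologically perfect topological rings.
\textit{Publ.\ Mat.} \textbf{66}, \#2, p.~457--540, 2022.
\texttt{arXiv:1909.12203}

\end{thebibliography}

\end{document}
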